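# Unbiased single-stage Langevin simulations of switching over arbitrarily high barriers in many-spin systems: Concept of the torque-dependent temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a single-stage Langevin dynamics algorithm for the switching time of $N$ interacting magnetic moments, and we prove that its simulation time stays bounded as the barrier $\Delta E$ grows. The switching time is obtained as the ratio of two unbiased averages. For a fixed nondegenerate landscape with any $N$, relative accuracy $\delta$ requires trajectories of total length $O(\delta^{-2}\ln(2/\alpha))$, uniformly in the barrier and in the damping $k_BT/\Delta E\le\alpha\le1$. This range includes the Kramers turnover. A second version uses neither a reaction coordinate, nor the saddle points, nor the barrier height. At fixed damping it costs $O(\delta^{-2}\ln^2(\Delta E/k_BT))$. We also show that the energy-dependent temperature method needs a time of at least order $(\Delta E/k_BT)^{N-1}$ per switching event, so that its barrier-independent cost cannot extend beyond a single macrospin.

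## I. Introduction

The lifetime of a metastable state determines the stability of a magnetic memory cell, as well as the speed of a chemical reaction. Knowledge of the energy barrier is not sufficient to compute it, because a trajectory which has passed the saddle point may return. Direct Langevin dynamics (LD) includes these returns, but its cost is exponential in the barrier.

Analytical results cover limiting cases. Langer's formula [1], proved for a class of non-reversible diffusions in [2], is asymptotic in the barrier at fixed damping. Turnover formulas [3,4] address systems with very few degrees of freedom.

The standard numerical alternatives are forward flux sampling (FFS) [5,6] and adaptive multilevel splitting. For an event of probability $p$, adaptive splitting with $n$ replicas restarts about $n|\ln p|$ trajectories. Its asymptotic relative variance is at least $|\ln p|/n$, even with the ideal reaction coordinate [7]. Accuracy $\delta$ thus takes of order $\delta^{-2}(\Delta E/k_BT)^2$ restarts. The guarantees reviewed in [8] for Markov models built from short trajectories are also polynomial. Hyperdynamics [9] is justified only in a limit of strong metastability [10].

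Berkov, Semenova and Gorn [11] proposed to avoid the growth of the cost by an energy-dependent temperature (EDT), which heats the wells and leaves the saddle region cold. For a macrospin they found agreement with FFS, at a cost which did not increase with the barrier. Their conversion to the physical switching time relies on an auxiliary one-dimensional Markov chain and has no error bound. The statement about the cost rests on a heuristic argument and on simulations of one spin.

A different family of methods starts trajectories on the barrier [12]. Exact rate formulas which weight each transition path by its inverse residence time in a window were developed by Hummer [13], Daru and Stirling [14], and Menzl *et al.* [15]. Falkner *et al.* [16] gave the weights for arbitrary distributions of starting points. These are the closest predecessors of the present method. To our knowledge, no barrier-independent bound on their total cost has been proved.

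In this paper we obtain three results.

1. For any number of spins, an algorithm without systematic error reaches accuracy $\delta$ in a mean simulation time
$$t_{\rm sim}\le C\,\delta^{-2}\Big(1+\frac{k_BT}{\alpha\Delta E}\Big)^{3}\ln\frac2\alpha ,\tag{1}$$
where $C$ depends neither on $\Delta E/k_BT$ nor on the damping $\alpha$ (Theorem 1).
2. Without any information about the transition region, the cost at fixed damping is $O(\delta^{-2}\ln^2(\Delta E/k_BT))$ (Theorem 2).
3. For two or more spins, no EDT profile that keeps the saddle region at the physical temperature has a barrier-independent cost (Theorem 3).

We take the rate formula from [13–16] and the device of random truncation from [17]. The new elements are the torque-dependent window and sampler, and the estimates which are uniform in barrier and damping. All results are analytical.

The paper is organized as follows. Section II describes the method. Section III estimates how long trajectories stay near the barrier and how often they return to it. Section IV proves (1). Section V treats the version which needs no saddle points, and Sec. VI contains the comparison with EDT.

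## II. Torque-dependent temperature: methodology

### A. Model and main idea

The state is $x=(\mathbf m_1,\dots,\mathbf m_N)\in M=(S^2)^N$. We fix the shape of the landscape and measure the energy $E(x)$ in units of the barrier, with $E=0$ at the saddle. The barrier then enters only through $\varepsilon=k_BT/\Delta E$.

With time in precession units, the stochastic Landau–Lifshitz–Gilbert dynamics has the generator $L^+$, where
$$L^\pm=\alpha(\varepsilon\nabla^2-\nabla E\cdot\nabla)\pm v\cdot\nabla,\qquad v=J\nabla E .\tag{2}$$
Here $J$ rotates each tangent plane by $90^\circ$. Since $\operatorname{div}v=0$ and $v\cdot\nabla E=0$, the Boltzmann distribution $\mu$ is stationary, and $L^-$ generates the time-reversed process. We write $Z(\Omega)=\int_\Omega e^{-E/\varepsilon}dx$ and $Z=Z(M)$. The distribution $\mu$ conditioned on $\Omega$ is denoted by $\mu_\Omega$.

We make three assumptions.

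* $E$ is smooth, its critical points are nondegenerate, and those on the level $E=0$ have index one.
* The initial well $U$ is a connected component of $\{E<0\}$. Its closure touches that of the remainder $U'=\{E<0\}\setminus U$. The contact set $\Sigma$ then consists of finitely many saddle points.
* The basins $A\subset U$ and $B\subset M\setminus\overline U$ are closed and have smooth boundaries. Every local minimum lies in the interior of $A\cup B$.

Any number of minima and saddle points is allowed. Let $\nu$ be the mean number of transitions $A\to B$ per unit time. The switching time, defined as in [11] by the elapsed time per true switching, is $\tau_{\rm sw}=1/(2\nu)$.

Throughout the paper
$$0<\alpha\le1,\qquad \varepsilon\ln(2/\alpha)\le\varepsilon_0 ,\tag{3}$$
where $\varepsilon_0$ is a sufficiently small constant. Unless stated otherwise, $\varepsilon_0$ and the positive constants $c,C$ depend only on $E$, $A$, $B$ and the function $\phi$ introduced below.

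The idea is to use the torque, rather than the energy, to recognize the transition region. The energy cannot distinguish a saddle point from the rest of its energy surface, whereas the torque vanishes only at critical points. We therefore introduce the torque-dependent temperature
$$\Theta(x)=\varepsilon+|\nabla E(x)|^2 .\tag{4}$$
In unit time the system moves by at most about $\sqrt\Theta$. Hence a layer of this width takes at least a time of order one to cross, wherever it is crossed and however high the barrier is. In Sec. V, $\Theta$ also serves as the actual temperature of a walker which generates starting points. The trajectories used for the rate always run at the physical temperature.

### B. Relation between short trajectories and the real switching time

A *shot* from $x$ is a pair of independent trajectories $X^\pm$, started at $x$ and generated by $L^\pm$. They are followed until their first entrance times $\tau^\pm$ into $A\cup B$. Set $I=1$ if $X^-$ ends in $A$ and $X^+$ ends in $B$, and $I=0$ otherwise. For a bounded function $g\ge0$, put
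$$T_g=\int_0^{\tau^-}g(X_t^-)\,dt+\int_0^{\tau^+}g(X^+_t)\,dt .\tag{5}$$
If $g$ is the indicator of a set $\Omega$, we write $T_\Omega$.

For any nonnegative function $h$ of the transition path,
$$\int g(x)\,e^{-E(x)/\varepsilon}\Big\langle \frac{I\,h}{T_g}\Big\rangle_x dx=Z\nu\,\big\langle h\,\mathbf 1_{T_g>0}\big\rangle_{\rm TP}.\tag{6}$$
Here TP denotes the average over transition paths $A\to B$, and the fraction is zero if $T_g=0$.

This is the relation underlying [13–16]. To derive it, take a long equilibrium trajectory. Given its state at time $t$, its past and future form a shot. Now integrate $g(X_t)Ih/T_g$ over $t$. Each transition path with $T_g>0$ contributes exactly $h$, and the other segments contribute nothing. The ergodic theorem gives (6).

### C. Transition layer and random truncation

Let $r(x)$ be the distance to $\Sigma$. We use a smooth order parameter $\phi$ which is negative on $A$, positive on $B$, zero on $\Sigma$, and satisfies
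$$E+K\phi^2\ge c\,r^2\tag{7}$$
for some $K$. For the biaxial macrospin of [11], $\phi=m_x$ has these properties.

Such a function always exists. Near $z\in\Sigma$, take the normal coordinate along the negative Hessian eigenvector, oriented from $U$ to $U'$. Use a partition of unity to join these coordinates with the constant $+1$ on $M\setminus\overline U$ and the constant $-1$ on $M\setminus(\overline{U'}\cup B)$. The result vanishes in $\{E\le0\}$ only on $\Sigma$. For large $K$, inequality (7) follows near $\Sigma$ from the Hessian, and elsewhere by compactness.

Define $\psi=\phi/\sqrt\Theta$ and the layers $S=\{|\psi|\le1\}$ and $S'=\{|\psi|\le2\}$. Since $\Theta\le\varepsilon+Cr^2$, we can multiply $\phi$ by a large fixed constant so that
$$S'\cap(A\cup B)=\emptyset,\qquad E\ge cr^2-\varepsilon\ \text{ on }S' .\tag{8}$$
The layer $S$ contains a ball of radius $c\sqrt\varepsilon$ around each point of $\Sigma$. Therefore
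$$c\varepsilon^N\le Z(S)\le Z(S')\le C\varepsilon^N,\qquad\int_Se^{-E/2\varepsilon}dx\le C\varepsilon^N .\tag{9}$$
Every transition path spends a positive time in $S$. With $F=I/T_S$, Eq. (6) thus gives
$$Z\nu=Z(S)\langle F\rangle_{\mu_S}.\tag{10}$$

Following each shot down to the basins would take a time which grows with the barrier. We therefore stop both trajectories at $\min(t,\tau^\pm)$ and define a provisional value $F_t$. It equals the inverse of the total time spent in $S$ so far, if $\phi<0$ at the end of $X^-$ and $\phi>0$ at the end of $X^+$. Otherwise $F_t=0$. For $t\ge\max\tau^\pm$ we have $F_t=F$.

Set
$$t_0=(1+\varepsilon/\alpha)\ln(2/\alpha),\qquad t_k=2^kt_0 .\tag{11}$$
Following [17], draw an independent integer $j\ge0$ with $\Pr(j\ge k)=3^{-k}$, simulate only up to $t_j$, and record
$$\hat F=F_{t_0}+\sum_{k=1}^{j}3^k\,(F_{t_k}-F_{t_{k-1}}).\tag{12}$$
The mean of $t_j$ is $2t_0$. The task is to show that this short simulation gives a bounded relative variance.

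## III. Residence times and returns to the barrier

All statements of this section hold for both $L=L^+$ and $L=L^-$.

### A. Residence time in the layer

**Lemma 1.** *For all $x\in S$, $\ \langle\sup_{t\ge1/2}F_t^4\rangle_x\le C$.*

*Proof.* We have $|\nabla\Theta|\le C\sqrt\Theta$, and the second derivatives of $\Theta$ are bounded. Hence $|\nabla\psi|\le C\Theta^{-1/2}$ and $|\nabla^2\psi|\le C/\Theta$ on $S'$. The drift in (2) is at most $C\sqrt\Theta$, and $\alpha\varepsilon\le\Theta$. Thus $\psi(X_t)$ has bounded drift and bounded variance rate in $S'$.

Let $\tau_\psi$ be the time which $\psi$ needs to change by $1/2$, starting anywhere in $S$. The exponential martingale inequality gives
$$\Pr(\tau_\psi\le s)\le Ce^{-c/s}.\tag{13}$$

If $F_t\neq0$, one of the two trajectories has reached $\phi=0$. Measure $\tau_\psi$ from its first visit to $\{|\psi|\le1/2\}$. If it started outside this set, it has spent at least $\tau_\psi$ in $S$ before reaching $\phi=0$. If it started inside, it has spent at least $\min(t,\tau_\psi)$ there. Consequently $F_t\le\max(2,1/\tau_\psi^+,1/\tau_\psi^-)$, and (13) completes the proof. ∎

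### B. Two auxiliary estimates

The first estimate is a standard low-temperature spectral bound, for which we give a short proof.

**Lemma 2.** *For a trajectory started from $\mu_\Omega$,*
$$\Pr(X_t\in\Omega',\ \tau>t)\le\sqrt{Z(\Omega')/Z(\Omega)}\;e^{-c\alpha t}.\tag{14}$$

*Proof.* Let $f$ vanish on $A\cup B$ and let $w$ be a smooth vector field. Expand $\int|\sqrt\varepsilon\,\nabla f+f(w-\nabla E)/(2\sqrt\varepsilon)|^2d\mu\ge0$ and integrate by parts. This gives
$$\varepsilon\int|\nabla f|^2d\mu\ge\int f^2\Big[\frac{\operatorname{div}w-\nabla^2E}{2}+\frac{|\nabla E|^2-|w|^2}{4\varepsilon}\Big]d\mu .$$

Near each critical point which is not a minimum, use normal coordinates $y$ and the Hessian $H$. Take $w=(1-\kappa)|H|y$, multiplied by a cutoff with small support. Then $|w|\le(1-\kappa/2)|\nabla E|$ everywhere. At these critical points,
$$\operatorname{div}w-\nabla^2E=(1-\kappa)\operatorname{tr}|H|-\operatorname{tr}H>0$$
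for small $\kappa>0$. For small $\varepsilon$ the bracket is therefore at least $c$ outside $A\cup B$.

The term $v\cdot\nabla$ is antisymmetric in $L^2(\mu)$. The semigroup with absorption in $A\cup B$ thus has norm at most $e^{-c\alpha t}$. The Cauchy–Schwarz inequality yields (14). ∎

The second estimate expresses the logarithmic escape time from an unstable equilibrium (cf. [18]).

**Lemma 3.** *Let a smooth vector field $b$ vanish at $z$, and let its linearization have an eigenvalue with positive real part. There are a neighbourhood of $z$, a $C^3$ vector function $u$ with $u(z)=0$, and $K\ge1$ such that, for all $D>0$, the function $V=(KD+|u|^2)^{-1}$ satisfies*
$$(D\nabla^2+b\cdot\nabla)V\le-cV,\qquad|\nabla\ln V|\le C/\sqrt D .\tag{15}$$
*The constants depend only on $b$.*

*Proof.* Split $y=(y_u,y_{cs})$ according to the eigenvalues with positive and with nonpositive real part. The centre-stable manifold theorem [19] provides a locally invariant $C^3$ graph $y_u=h(y_{cs})$, with $h$ and its derivative vanishing at zero. Put $u=y_u-h(y_{cs})$.

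Invariance gives $b\cdot\nabla u=(P_u+O(|y|))u$, where $P_u$ is the unstable block of the linearization. Choose the basis so that $u\cdot P_uu\ge c|u|^2$. In a small neighbourhood we then have $(D\nabla^2+b\cdot\nabla)|u|^2\ge c(|u|^2+D)$. Hence
$$(D\nabla^2+b\cdot\nabla)V\le-V^2\big[c(|u|^2+D)-C|u|^2/K\big].$$
For large $K$ this gives the first inequality. The second follows from $|\nabla\ln V|\le C|u|V$. ∎

### C. Probability of a late return

Let $p(s)$ be the probability that a trajectory started from $\mu_S$ visits $S$ during $[st_0,\tau)$. The next lemma shows that returns die out on the scale $t_0$, which can be much shorter than the relaxation time $1/\alpha$.

**Lemma 4.** *For all $s\ge0$,*
$$p(s)\le C\exp(-cs^{1/3}).\tag{16}$$

*Proof. Step 1: a coarse bound.* By (13), each visit to $S$ is followed by a stay in $S'$ of mean duration at least $c$. Integrating (14) over $t\ge st_0$ and using (9), we get
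$$p(s)\le C\alpha^{-1}e^{-c\alpha t_0s},\qquad \alpha t_0=(\alpha+\varepsilon)\ln(2/\alpha).\tag{17}$$
This proves (16) for $\alpha\ge\alpha_0$, with any fixed $\alpha_0>0$. It also proves (16) for $s\ge\varepsilon^{-3}$, because then $\alpha t_0s\ge s^{2/3}\ln2$ and, by (3), $\alpha^{-1}\le\exp(\varepsilon_0s^{1/3})$.

It remains to treat $\alpha<\alpha_0$ and $s\le\varepsilon^{-3}$. By the choice of $\alpha_0$ and $\varepsilon_0$, we can make $\alpha t_0$ as small as needed.

*Step 2: a Lyapunov function.* Let $L_0=\alpha\varepsilon\nabla^2\pm v\cdot\nabla$. Direct differentiation gives
$$L(e^{E/2\varepsilon}\Phi)=e^{E/2\varepsilon}\Big[L_0\Phi+\alpha\Big(\frac{\nabla^2E}{2}-\frac{|\nabla E|^2}{4\varepsilon}\Big)\Phi\Big].\tag{18}$$
Choose $\eta>0$ so that zero is the only critical value in $[-\eta,\eta]$. At each critical point $z$ on this level, $\det(\pm JH)<0$, so $\pm JH$ has a positive eigenvalue. We apply Lemma 3 with $b=\pm v$, which does not depend on $\alpha$, and with $D=\alpha\varepsilon$.

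Set $G_z=\ln(1+\varepsilon V/\alpha)$. Then $0\le G_z\le2\ln(2/\alpha)$, and concavity gives
$$L_0G_z\le-c\,\frac{\varepsilon V/\alpha}{1+\varepsilon V/\alpha}\le0 .$$
Where $|u|^2\le\varepsilon/\alpha$, we have $\varepsilon V/\alpha\ge1/(K+1)$. Where $|u|^2>\varepsilon/\alpha$, we have $\alpha|\nabla E|^2/\varepsilon\ge c$. In both cases
$$L_0G_z-\alpha|\nabla E|^2/\varepsilon\le-c .$$

Take cutoffs $\chi_z$, equal to one near $z$, with small disjoint supports inside $\{|E|<\eta\}$. For a small constant $\kappa\le1/8$, define
$$\Phi=1+\frac\kappa{t_0}\sum_z\chi_zG_z\in[1,2],\qquad\Psi=e^{E/2\varepsilon}\Phi .$$
The bracket in (18) is at most $L_0\Phi-\alpha|\nabla E|^2/4\varepsilon+C\alpha$.

Where some $\chi_z=1$, the first two terms sum to at most $-c\kappa/t_0$. In the rest of $\{|E|\le\eta\}$ we have $|\nabla E|\ge c$, while (15) gives
$$L_0\Phi\le C\kappa\ln(2/\alpha)/t_0\le C\kappa\alpha/\varepsilon .$$
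For small $\kappa$, the first two terms there sum to at most $-c\alpha/\varepsilon\le-c'/t_0$. In both regions the term $C\alpha$ is absorbed, because $\alpha t_0$ is small. Finally, $\Phi=1$ for $E\le-\eta$. Altogether,
$$t_0L\Psi\le-c\Psi+Ce^{-\eta/2\varepsilon}\quad\text{on }\{E\le\eta\}.\tag{19}$$

*Step 3: conclusion.* Let $\zeta$ be the first time at which $E\ge\eta$. By (9), $\langle\Psi\rangle_{\mu_S}\le C$. Dynkin's formula and (19) give
$$\Pr(\zeta\le\varepsilon^{-3}t_0)\le Ce^{-c/\varepsilon},\qquad\langle\Psi(X_{st_0})\mathbf 1_{\zeta>st_0}\rangle\le Ce^{-cs}+Ce^{-c/\varepsilon}.$$
By (8), $\Psi\ge e^{-1/2}$ on $S$. Apply Dynkin's formula again, from time $st_0$ up to the earliest of $\zeta$, $\varepsilon^{-3}t_0$ and the next visit to $S$. The result is
$$p(s)\le Ce^{-cs}+Ce^{-c/\varepsilon}+p(\varepsilon^{-3}).$$
Since $1/\varepsilon\ge s^{1/3}$, this proves (16). ∎

## IV. Validation of the algorithm

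### A. Lower bound on the switching rate

To control the *relative* error, we must show that returns do not suppress the rate too strongly.

**Lemma 5.**
$$Z\nu\ge\frac{c\,\varepsilon^N}{1+\varepsilon/\alpha}.\tag{20}$$

*Proof.* In Steps 1–3 we assume $\alpha\ge\Lambda\varepsilon$. The constants $R$, $\Lambda_1$ and $\Lambda$ are chosen large, in this order.

*Step 1: linearization.* Fix $z\in\Sigma$. The linearized drifts are $P^\pm=(\pm J-\alpha)H$, and they satisfy $(P^\pm)^TH+HP^\pm=-2\alpha H^2$.

The inertia theorem [20] states that if $P^TH+HP$ is negative definite, then $P$ has as many eigenvalues with positive real part as $H$ has negative eigenvalues. For $\alpha>0$ there is thus exactly one such eigenvalue $\lambda$. The same holds at $\alpha=0$, by continuity and $\det JH<0$. The value $\lambda$ is common to both signs, because $P^-=H^{-1}(P^+)^TH$. By compactness, uniformly in $\alpha\in[0,1]$,
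$$\lambda\ge c,\qquad e^{tP^\pm}=e^{\lambda t}\big[\mathbf e^\pm(\mathbf a^\pm)^T+O(e^{-ct})\big].\tag{21}$$
Here $\mathbf e^\pm$ are unit right eigenvectors and $\mathbf a^\pm$ are left eigenvectors.

For either sign, $\lambda\,\mathbf e\cdot H\mathbf e=-\alpha|H\mathbf e|^2\le0$. By (7), $H$ is positive definite on the hyperplane orthogonal to $\nabla\phi(z)$. We can therefore orient the eigenvectors so that $\mathbf e^\pm\cdot\nabla\phi(z)\ge c$.

The vectors $\mathbf a^\pm$ are linearly independent. Otherwise they would be left null vectors of the invertible matrix $P^+-P^-=2JH$. Hence there is a vector $\xi$ with $\mathbf a^\pm\cdot\xi=\pm1$ and $|\xi|\le C$. We start a shot from $\mu_\Omega$, where $\Omega$ is the ball $|y-R\sqrt\varepsilon\,\xi|<\sqrt\varepsilon$.

*Step 2: departure from the saddle.* Within the chart, each trajectory obeys
$$dy=[P^\pm y+O(|y|^2+\varepsilon)]\,dt+\sqrt\varepsilon\,d\mathcal M .$$
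The martingale $\mathcal M$, stopped on leaving the chart, has bounded variance rate. Doob's inequality on unit intervals gives $\sup_te^{-\lambda t/2}|\mathcal M_t|\le C$ with probability at least $0.95$. On this event, integration by parts gives $|\int_0^te^{(t-s)P^\pm}d\mathcal M_s|\le Ce^{\lambda t}$.

Put $\varrho^2=\Lambda_1\varepsilon/\alpha\le\Lambda_1/\Lambda$, and define $t_*$ by $R\sqrt\varepsilon\,e^{\lambda t_*}=\varrho$. Let $\hat y=y/(R\sqrt\varepsilon\,e^{\lambda t})$. For $t\le t_*$, variation of constants yields
$$|\hat y(t)-e^{-\lambda t}e^{tP^\pm}\xi|\le C/R+C\varrho\sup_{s\le t}|\hat y(s)|^2 .$$
For small $\varrho$, continuity shows that $\hat y$ stays bounded and the trajectory stays in the chart. Thus
$$\hat y(t)=\pm\mathbf e^\pm+O(e^{-ct}+1/R+\varrho),\qquad t\le t_* .\tag{22}$$

It follows that there is a constant $\bar t$ such that, during $[\bar t,t_*]$, the trajectory $X^\pm$ lies outside $\Omega$ and has $\pm\phi>0$ and $|\hat y|\ge1/2$. For large $\Lambda_1$ we have $t_*\ge\bar t+1$. Then $\int_0^{t_*}|\nabla E|^2dt\ge c\varrho^2$.

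*Step 3: energy loss and capture.* The martingale part of $E(X_t)$ has variance rate $2\alpha\varepsilon|\nabla E|^2$. With probability at least $1-e^{-3}$, it never exceeds $6\varepsilon+\frac\alpha2\int_0^t|\nabla E|^2ds$. Since $\alpha t_*\le C(1+\ln\Lambda_1)$, Itô's formula gives
$$E(X_{t_*})\le\varepsilon\big[CR^2+C(1+\ln\Lambda_1)-c\Lambda_1\big].$$

Choose $K_0$, depending on $R$, so that $E>-K_0\varepsilon$ on $S\cup\Omega$ and at all points of $\{|E|\le\eta\}$ where $2\varepsilon\nabla^2E>|\nabla E|^2$. This is possible because the latter points lie within $C\sqrt\varepsilon$ of a critical point of energy zero. For large $\Lambda_1$ we have $E(X_{t_*})\le-(K_0+6)\varepsilon$.

By (18), $Le^{E/2\varepsilon}\le Ce^{-\eta/2\varepsilon}$ on $\{E\le-K_0\varepsilon\}$. The probability of regaining the energy $-K_0\varepsilon$ within a further time $\varepsilon^{-3}$ is therefore at most $e^{-3}+o(1)$ as $\varepsilon\to0$. By (14) and $\alpha\ge\varepsilon$, we also have $\Pr(\tau>\varepsilon^{-3})\le e^{C/\varepsilon-c/\varepsilon^2}=o(1)$.

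For each trajectory, the exceptional events have total probability below $1/4$. With probability at least $1/2$, neither trajectory returns to $S\cup\Omega$ after $t_*$ and before absorption, so that $I=1$ and $T_\Omega\le2\bar t$. Equation (6) now gives $Z\nu\ge Z(\Omega)/(4\bar t)\ge c\varepsilon^N$.

*Step 4: lower damping.* Let $q(x)$ be the probability of reaching $B$ before $A$, and let $\mathcal D(f,g)=\varepsilon\int\nabla f\cdot\nabla g\,d\mu$. The rate formula of transition path theory [21] reads
$$\nu=\alpha\,\mathcal D(q,q).\tag{23}$$
To see this, let $\sigma_t=0$ or $1$ according to whether $A$ or $B$ was visited last. The bounded process $(q(X_t)-\sigma_t)^2$ has drift $2\alpha\varepsilon|\nabla q|^2$ and drops by one at each switching. Averaging over time gives (23).

Let $q_0$ minimize $\mathcal D$ with the boundary values of $q$. Consider the Hilbert space of functions vanishing on $A\cup B$, with scalar product $\mathcal D$. Define a bounded antisymmetric operator $\mathcal K$ and a vector $k$, both independent of $\alpha$, by
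$$\mathcal D(g,\mathcal Kf)=\int g\,v\cdot\nabla f\,d\mu,\qquad\mathcal D(g,k)=\int g\,v\cdot\nabla q_0\,d\mu .$$
The equation $L^+q=0$ becomes $(\alpha-\mathcal K)(q-q_0)=k$. Hence
$$\nu/\alpha=\mathcal D(q_0,q_0)+\mathcal D\big(k,(\alpha^2+\mathcal K^*\mathcal K)^{-1}k\big),$$
a representation of the type used for effective diffusivities in [22].

The right side is nonincreasing in $\alpha$. For $\alpha<\Lambda\varepsilon$ we therefore have $\nu(\alpha)\ge\frac{\alpha}{\Lambda\varepsilon}\,\nu(\Lambda\varepsilon)$, which completes the proof. ∎

### B. The algorithm and its cost

Let $\mathcal C$ consist of $\Sigma$ and the local minima. We draw starting points from the normalized density
$$\rho(x)=\frac1{|\mathcal C|}\sum_{z\in\mathcal C}\prod_{i=1}^N\frac{\varepsilon(\varepsilon+2)}{4\pi(\varepsilon+1-\mathbf m_i\cdot\mathbf z_i)^2}.\tag{24}$$
Each factor is sampled by elementary inversion. The inputs $\mathcal C$ and $\phi$ do not depend on temperature or damping, so they are determined once for a given landscape.

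In summary, the algorithm consists of the following steps.

1. Draw $x$ from (24) and set $Y=e^{-E(x)/\varepsilon}/\rho(x)$.
2. If $x\notin S$, set $W=0$. Otherwise run a randomly truncated shot and set $W=Y\hat F$.
3. Repeat steps 1 and 2 independently $n$ times.
4. Return $\hat\tau_{\rm sw}=\sum Y/(2\sum W)$.

**Theorem 1.** *In the whole range (3), $\langle W\rangle=Z\nu$ and $\langle Y\rangle=Z$ exactly, and*
$$\langle W^2\rangle\le C(1+\varepsilon/\alpha)^2\langle W\rangle^2,\qquad\langle Y^2\rangle\le C\langle Y\rangle^2 .\tag{25}$$
*The mean LD time per sample is at most $4t_0$. For $0<\delta<1$, relative error at most $\delta$ is reached with probability at least $0.9$ within the mean simulation time (1).*

*Proof.* We have $F_{t_k}=F_{t_{k-1}}$ unless one of the trajectories visits $S$ after $t_{k-1}$. For shots from $\mu_S$, Hölder's inequality and Lemmas 1 and 4 thus give
$$\|F_{t_k}-F_{t_{k-1}}\|_2\le Cp(2^{k-1})^{1/4}\le C\exp(-c\,2^{k/3}).$$
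Consequently
$$\|\hat F\|_2\le C+C\sum_{k\ge1}3^{k/2}\exp(-c\,2^{k/3})\le C .$$
We may therefore average (12) term by term, which gives $\langle\hat F\rangle_{\mu_S}=\langle F\rangle_{\mu_S}$. By (10), $\langle W\rangle=Z\nu$. The identity $\langle Y\rangle=Z$ is immediate.

From (24), $\rho\ge c\varepsilon^{-N}(1+r^2/\varepsilon)^{-2N}$. Together with (8), this gives $Y\le C\varepsilon^N$ on $S$. Hence
$$\langle W^2\rangle\le C\varepsilon^NZ(S)\langle\hat F^2\rangle_{\mu_S}\le C\varepsilon^{2N},$$
and Lemma 5 yields the first inequality in (25).

The difference $E-E_{\min}$ is at least $c$ times the squared distance to the global minima. The same argument thus gives $Y\le C\varepsilon^Ne^{-E_{\min}/\varepsilon}\le CZ$ everywhere, and the second inequality follows.

By Chebyshev's inequality, $n=C\delta^{-2}(1+\varepsilon/\alpha)^2$ samples suffice. Each uses at most two trajectories, of mean length at most $2t_0$. ∎

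Replacing $Y$ by $Y\mathbf 1_A(x)$ in the final sum gives, with the same proof, the escape rate $\nu/\mu(A)$ from an individual basin.

## V. Simulations without knowledge of the saddle points

We now remove the inputs $\mathcal C$ and $\phi$. Starting points are taken from the trajectory of one overdamped walker with the local temperature (4) and the generator
$$\tilde L=\Theta\nabla^2-(N-1)\nabla\Theta\cdot\nabla=\Theta^N\operatorname{div}\big(\Theta^{1-N}\nabla\,\cdot\,\big).\tag{26}$$
Its drift does not depend on $\varepsilon$, and its noise amplitude is Lipschitz uniformly in $\varepsilon$. It is reversible with the density $\tilde\rho=\Theta^{-N}/\mathcal N$. The normalization $\mathcal N$ is of order $\ell=\ln(1/\varepsilon)$.

Squared gradients have been used before to locate saddle points [23] and to enhance their sampling [24]. The exponent in $\tilde\rho$ gives comparable weight to all length scales around each critical point.

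Start the walker from the uniform distribution and discard an initial time $\ell^2$. Afterwards, fire a complete shot at intervals $\ell$. With $g=\Theta^{-N}e^{E/\varepsilon}$, record $W=I/T_g$ and $Y=1/g(x)$, and return $\sum Y/(2\sum W)$. An additive constant in $E$ cancels in this ratio, so the saddle energy is not needed.

**Theorem 2.** *Fix $\alpha\in(0,1]$. For the stationary walker, $\langle W\rangle/\langle Y\rangle=\nu$ exactly. For all sufficiently small $\varepsilon$, the procedure reaches relative error at most $\delta<1$ with probability at least $0.9$ in a mean time $C_\alpha\delta^{-2}\ln^2(1/\varepsilon)$. This time includes the walker and all shots.*

*Proof.* In this proof the constants may depend on $\alpha$. The layer $S$ appears only in the analysis.

*Step 1: variance of one shot.* By (6), $\langle W\rangle=Z\nu/\mathcal N$, while $\langle Y\rangle=Z/\mathcal N$. By (8), $g\ge c\varepsilon^{-N}$ on $S$. Applying (6) twice and then Lemma 1, we find
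$$\langle W^2\rangle=\frac{Z\nu}{\mathcal N}\Big\langle\frac1{T_g}\Big\rangle_{\rm TP}\le\frac{C\varepsilon^NZ\nu}{\mathcal N}\Big\langle\frac1{T_S}\Big\rangle_{\rm TP}=\frac{C\varepsilon^NZ(S)}{\mathcal N}\langle F^2\rangle_{\mu_S}\le\frac{C\varepsilon^{2N}}{\mathcal N}.$$
Also $Y\le CZ$, because $\Theta\le\varepsilon+C(E-E_{\min})$. By Lemma 5, both relative variances are at most $C\ell$.

*Step 2: correlations.* Around each critical point take a ball of radius of order $\sqrt\varepsilon$, followed by overlapping dyadic annuli up to a fixed radius. Together with the connected outer region, these sets form $O(\ell)$ cells covering $M$ with bounded overlap.

In the measure $dm=\Theta^{-N}dx$, each cell and each overlap of neighbouring cells has mass of order one. By scaling, the cells obey Poincaré inequalities with a common constant for the form $\mathcal E(h)=\int\Theta|\nabla h|^2dm$.

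Let $\bar h$ equal the cell means of $h$, on a partition subordinate to the cells. Then $\int(h-\bar h)^2dm\le C\mathcal E(h)$. Summing differences of neighbouring means along a chain of cells gives $(\max\bar h-\min\bar h)^2\le C\ell\,\mathcal E(h)$.

For $f\ge0$ with $\int f\tilde\rho\,dx=1$, splitting $h=\bar h+(h-\bar h)$ now yields
$$\Big|\int h(f-1)\tilde\rho\,dx\Big|^2\le C\big(\ell\mathcal N+\operatorname{Var}_{\tilde\rho}f\big)\frac{\mathcal E(h)}{\mathcal N}.$$
The Dirichlet form of the walker is $\mathcal E/\mathcal N$. By the spectral theorem, the autocovariance $C_f(t)$ is nonnegative and nonincreasing, and the last inequality implies
$$\int_0^\infty C_f(t)\,dt\le C\big(\ell^2+\operatorname{Var}_{\tilde\rho}f\big).\tag{27}$$

Apply (27) to $f=\langle W\rangle_x/\langle W\rangle$ and to $f=Y/\langle Y\rangle$. It gives $\sum_{k\ge1}C_f(k\ell)\le C\ell$. Both stationary sample means therefore have relative variance at most $C\ell/n$.

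*Step 3: initial condition.* The uniform distribution has density $f\le C\ell$ relative to $\tilde\rho$. After a time $\ell^2$, the variance of this density is $C_f(2\ell^2)$, which is at most $C$ by (27). By Cauchy–Schwarz, an event of stationary probability $\beta$ then has probability at most $C\sqrt\beta$. Thus $n=C\ell/\delta^2$ shots suffice.

*Step 4: duration of a shot.* By the inertia theorem, Lemma 3 applies to the full drift $b=\pm v-\alpha\nabla E$ at every critical point which is not a minimum. With $D=\alpha\varepsilon$ and cutoffs at these points, put
$$\Xi=\Lambda\ell E+\sum_z\chi_z\ln V_z .$$
Where some $\chi_z=1$, we have $L\Xi\le-c+C\Lambda\ell\varepsilon$. Elsewhere outside $A\cup B$, we have $L\Xi\le-c\Lambda\ell+C\ell+C\Lambda\ell\varepsilon$.

Taking $\Lambda$ large and then $\varepsilon$ small gives $L\Xi\le-c$. Since $|\Xi|\le C\ell$, Dynkin's formula gives $\langle\tau^\pm\rangle_x\le C\ell$ for every $x$. The total mean time is therefore at most $\ell^2+Cn\ell\le C\ell^2/\delta^2$. ∎

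## VI. Comparison with the energy-dependent temperature

Let $\vartheta(E)=k_BT(E)/\Delta E$ be a smooth positive temperature profile. The EDT dynamics has the generator
$$L_{\rm EDT}=\alpha\big[\vartheta\nabla^2+(\gamma\vartheta'-1)\nabla E\cdot\nabla\big]+v\cdot\nabla .\tag{28}$$
The parameter $\gamma\in[0,1]$ specifies the interpretation of the variable noise amplitude, with $\gamma=0$ for Itô and $\gamma=1/2$ for Stratonovich.

The method of [11] requires the saddle region to remain at the physical temperature. We use only the weak form of this requirement,
$$\varepsilon\le\vartheta(E)\le2\varepsilon,\qquad|\vartheta'(E)|\le1\qquad\text{for }E\ge-\varepsilon .\tag{29}$$
At lower energies the profile is arbitrary and may depend on $\varepsilon$ and $\alpha$.

**Theorem 3.** *For every profile satisfying (29), the mean LD time between switchings obeys*
$$\tau_{\rm sw}^{\rm EDT}\ge c\,(\Delta E/k_BT)^{N-1},$$
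*where $c$ is independent of the profile, of $\gamma$ and of $\alpha$.*

*Proof.* The stationary density of (28) is $\pi(E)\propto\vartheta^{\gamma-1}\exp(-\int_0^EdE'/\vartheta)$, and time reversal again changes the sign of $v$. By (8) and (29), on $S'$ the drift is at most $C|\nabla E|$ and the diffusion coefficient is at most $2\varepsilon$. Lemma 1 therefore remains valid.

Condition (29) also gives $\pi(E)\le C\pi(0)e^{-E/2\varepsilon}$ for $E\ge-\varepsilon$. Using (10) with $\pi$ in place of the Boltzmann density, and then (9), we obtain
$$\nu_{\rm EDT}\le C\int_S\pi\,dx\le C\pi(0)\,\varepsilon^N .$$

The level $E=0$ contains regular points, so the shell $0\le E\le\varepsilon$ has volume at least $c\varepsilon$. In this shell $\pi\ge c\pi(0)$. Normalization forces $\pi(0)\le C/\varepsilon$, and hence $\nu_{\rm EDT}\le C\varepsilon^{N-1}$. ∎

Physically, heating brings the system to the saddle *energy*, but the neighbourhood of the saddle *point* occupies only a fraction of order $\varepsilon^{N-1}$ of that energy shell. For $N=1$ this fraction is of order one, which is consistent with the observations in [11]. For $N\ge2$ it vanishes as the barrier grows.

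The table collects the dependence on the barrier at fixed damping and accuracy.

| Method | Relation to the physical rate | Cost |
|---|---|---|
| Adaptive splitting, ideal coordinate [7] | product over levels | $\sim(\Delta E/k_BT)^2$ restarts |
| EDT [11] | approximate conversion | $\ge c(\Delta E/k_BT)^{N-1}$ |
| Theorem 2, saddles unknown | exact ratio of two means | $O(\ln^2(\Delta E/k_BT))$ |
| Theorem 1, saddles known | exact ratio of two means | $O(1)$ |

## VII. Conclusion

We have proved that the switching time of a system with any fixed number of spins can be computed in a single stage, from two unbiased averages, in a simulation time which is bounded uniformly in the barrier. Down to the turnover regime $\alpha\sim k_BT/\Delta E$, the bound depends only logarithmically on the damping. If nothing is known about the transition region, a walker with the torque-dependent temperature gives the same quantity at a cost which is at most quadratic in the logarithm of the barrier. For two or more spins, the EDT method can reach neither scaling.

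The results have three limitations. The constants depend on the landscape and may grow rapidly with $N$. Degenerate critical points, such as those with Goldstone modes, are excluded. Cost is measured by the length of continuous-time trajectories, so it includes neither the control of the time-step error nor, in Theorem 1, the one-time determination of $\mathcal C$ and $\phi$. The practical speedup for particular magnets remains to be measured.
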